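# The Exact Parameterized Approximability of Discrete Euclidean Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study clustering in Euclidean space of unbounded dimension, when the $k$ centers must come from a given finite set and the running time may be $g(k)\cdot\mathrm{poly}(n,d)$. Assuming $\mathsf{FPT}\ne\mathsf{W[1]}$, we determine the approximation threshold of two basic problems.

- For $k$-Supplier, that is, $k$-Center with candidate centers, the threshold is exactly $7/5$. It was known to lie between $1.22$ and $2.74$.
- For Robust (socially fair) $(k,z)$-Clustering, it is exactly $2^{z/2}$. It was known to lie between $(3/2)^{z/2}$ and $0.9994\cdot 3^z$.

The second algorithm gives a $(\sqrt2+\varepsilon)$-approximation for every monotone norm objective. All algorithms and reductions are deterministic.

## 1. Introduction

An instance consists of finite sets of clients $P\subset\mathbb R^d$ and candidate centers $F\subset\mathbb R^d$, and an integer $k$. Put $n=|P|+|F|$. A solution is a nonempty set $X\subseteq F$ with $|X|\le k$. We write $\delta(p,X)$ for the distance from $p$ to $X$, and consider three objectives.

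- **$k$-Supplier** minimizes $\max_{p\in P}\delta(p,X)$. We call the special case $F=P$ **$k$-Center**.
- **Robust $(k,z)$-Clustering**, for a constant $z\ge1$, has positive weights $\omega(p)$ and groups $S_1,\dots,S_m$ that cover $P$. It minimizes $\max_j\sum_{p\in S_j}\omega(p)\,\delta(p,X)^z$.
- **Norm $k$-Clustering** minimizes $f\big((\delta(p,X))_{p\in P}\big)$, where $f$ is a norm that is monotone on $\mathbb R^P_{\ge0}$ and need not be symmetric. It includes $k$-Supplier and the $z$-th root of the robust objective.

The norm is given by a subgradient oracle. On input $y\ge0$, the oracle returns $w\ge0$ such that

$$\langle w,y\rangle=f(y)\qquad\text{and}\qquad \langle w,y'\rangle\le f(y')\ \text{ for all }y'\ge0 .$$

For a maximum of weighted $\ell_z$-norms, such as the robust objective, $w$ is the gradient of a maximal term. As usual, operations on reals have unit cost. The parameter is always $k$.

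### Previous results

If centers may be placed anywhere in $\mathbb R^d$, all these problems have $(1+\varepsilon)$-approximations in FPT time. This is due to Bădoiu, Har-Peled and Indyk [3] for $k$-Center, and to Abbasi et al. [1] for all monotone norms.

In general finite metrics, the optimal FPT ratios are $2$ for $k$-Center, $3$ for $k$-Supplier, and $3^z$ for Robust $(k,z)$-Clustering [9, 10, 12]. Dai, Li and Peng [6] give $3+\varepsilon$ for symmetric monotone norms, even with capacities.

The discrete Euclidean case lies between these two settings. Abbasi et al. [2] proved three results about it:

- an FPT $3^z(1-\eta_0)$-approximation for Robust $(k,z)$-Clustering, with $\eta_0>0.0006$;
- $\mathsf{W[1]}$-hardness of approximating $k$-Center within any factor below $\sqrt{3/2}$, or below $(3/2)^{1/q}$ in $\ell_q$;
- an FPT approximation scheme in sublogarithmic dimension.

For $k$-Supplier in unbounded dimension, the best ratio we know of, even in FPT time, is the $1+\sqrt3$ of Nagarajan, Schieber and Shachnai [13]. For $k$-Center it is $2$.

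### New results

**Theorem 1.** In Euclidean space of arbitrary dimension:

(a) For every $\varepsilon\in(0,1]$, $k$-Supplier has a $(7/5+\varepsilon)$-approximation running in time $(2k)^{O(k\varepsilon^{-2}\log(2/\varepsilon))}\,\mathrm{poly}(n,d)$.

(b) Approximating $k$-Supplier within any constant below $7/5$ is $\mathsf{W[1]}$-hard.

(c) Approximating $k$-Center within any constant below $\sqrt{31}/4=1.3919\ldots$ is $\mathsf{W[1]}$-hard.

**Theorem 2.** Let distances be measured in $\ell_q$, for a fixed $q\in[1,2]$.

(a) For every $\varepsilon\in(0,1]$, Norm $k$-Clustering has a $(2^{1/q}+\varepsilon)$-approximation using $\exp\!\big(O(k\varepsilon^{-2}\log^2(2k/\varepsilon))\big)\,\mathrm{poly}(n,d)$ time and oracle calls. Hence Robust $(k,z)$-Clustering has an FPT $(2^{z/q}+\varepsilon)$-approximation.

(b) For every $z\ge1$, approximating Robust $(k,z)$-Clustering within any constant below $2^{z/q}$ is $\mathsf{W[1]}$-hard, even with unit weights and $F=P$.

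The table summarizes the Euclidean case, omitting $\varepsilon$.

| Problem | Previous hardness | Previous algorithm | Threshold proved here |
|---|---|---|---|
| $k$-Supplier | $1.224$ | $2.733$ | $7/5$ |
| $k$-Center | $1.224$ | $2$ | in $[1.3919,\,1.4]$ |
| Robust $k$-Median | $1.224$ | $2.999$ | $\sqrt2$ |
| Robust $k$-Means | $1.5$ | $8.995$ | $2$ |
| Robust $(k,z)$-Clustering | $(3/2)^{z/2}$ | $0.9994\cdot3^z$ | $2^{z/2}$ |

All the Euclidean lower bounds hold already in dimension $O(\log n)$. Indeed, for any constant $\gamma>0$, one can map $n$ points to dimension $O(\gamma^{-2}\log n)$ with distortion $1+\gamma$ in deterministic polynomial time [7].

### Ideas and credit

Both algorithms keep a ball around each unknown optimal center and shrink it by guessing the cluster of a badly served client. This type of branching goes back to [3]. The estimate for the intersection of two balls in Lemma 4 is standard; compare [4].

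The constant $7/5$ comes from a new structural fact. When branching stops, the clients that an optimal center serves badly are concentrated near one point, its reflection in the center of its ball. At ratio $7/5$, a single other center can serve all of them. Each center then depends on just one other center, and the resulting constraint problem is easy. Below $7/5$ a center can depend on two others, which is enough to simulate an arbitrary constraint problem on a grid.

For Theorem 2(a) we adapt two devices from [1]: weighting clients by a subgradient, and a greedy initialization. The antipodal configuration in Theorem 2(b) appears in [1] as an example of unbounded scatter dimension. Our groups of pairwise disagreeing assignments are in the spirit of Feige's multi-prover system [8].

## 2. Shrinking a ball around an unknown center

Unless stated otherwise, $\|\cdot\|$ is the Euclidean norm, and $B(c,r)$ is a closed ball. Fix an optimal solution $O=\{o_1,\dots,o_k\}$, with repetitions allowed, and let $\mathrm{OPT}$ be its cost. The case $\mathrm{OPT}=0$ is trivial to detect and solve, so assume $\mathrm{OPT}>0$.

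A *state* consists of $k$ slots. Slot $i$ is empty or holds a ball $B(c_i,r_i)$ with $r_i>0$. The state is *valid* if $o_i\in B(c_i,r_i)$ for every nonempty slot $i$. Define

$$D_i(p)=\sqrt{\|p-c_i\|^2+r_i^2},\qquad D(p)=\min_i D_i(p).$$

For an empty slot, put $r_i=D_i(p)=\infty$.

**Lemma 3.** Let $x\in B(c_i,r_i)$ and $\bar x=2c_i-x$. For every point $p$,

$$\|p-x\|^2+\|p-\bar x\|^2\le 2D_i(p)^2, \tag{1}$$

$$D_i(p)\le\|p-x\|+2r_i. \tag{2}$$

*Proof.* By the parallelogram law, the left side of (1) equals $2\|p-c_i\|^2+2\|x-c_i\|^2$. For (2), we have $D_i(p)\le\|p-c_i\|+r_i\le\|p-x\|+2r_i$. ∎

Fix $\eta\in(0,1)$. The operation $\mathrm{Refine}(i,p,\rho)$ replaces the content of slot $i$ by

$$
\begin{cases}
B\big(p,\ (1-\eta)\rho\big)&\text{if }r_i\ge\rho,\\[2pt]
B\big((1-\eta)c_i+\eta p,\ \sqrt{1-\eta^2}\;r_i\big)&\text{if }r_i<\rho.
\end{cases}
$$

**Lemma 4.** The new radius is at most $\sqrt{1-\eta^2}\,\min(r_i,\rho)$. If the state is valid, $\rho\le D_i(p)$, and $\|p-o_i\|\le(1-\eta)\rho$, then the new state is valid.

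*Proof.* The radius bound follows from $1-\eta\le\sqrt{1-\eta^2}$. Validity is immediate in the first case.

In the second case, let $c'$ be the new center. The hypotheses give $\|p-o_i\|^2\le(1-\eta)(\|p-c_i\|^2+r_i^2)$. Therefore

$$
\begin{aligned}
\|o_i-c'\|^2&=(1-\eta)\|o_i-c_i\|^2+\eta\|o_i-p\|^2-\eta(1-\eta)\|p-c_i\|^2\\
&\le(1-\eta)r_i^2+\eta(1-\eta)r_i^2=(1-\eta^2)r_i^2 .\qquad∎
\end{aligned}
$$

## 3. The 7/5-approximation: proof of Theorem 1(a)

The optimum is one of the $|P||F|$ distances between a client and a candidate. We try each of them and rescale, so we may assume $\mathrm{OPT}=1$. Put

$$\eta=\varepsilon/30,\qquad \rho=\frac1{1-\eta},\qquad \alpha=\frac75+\varepsilon,\qquad L=\lceil2\eta^{-2}\ln(4/\eta)\rceil .$$

**Step 1: branch.** Start with all slots empty. If some client $p$ has $D(p)>\rho$, choose one such client, branch over $i\in[k]$, and perform $\mathrm{Refine}(i,p,\rho)$. Otherwise call the state *terminal*. Explore this search tree to depth $kL$.

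Follow a branch that always chooses an $i$ with $\|p-o_i\|\le1$. By Lemma 4, all its states are valid. After $L$ refinements of slot $i$ we have

$$r_i\le e^{-\eta^2L/2}\rho\le\eta/2 .$$

By (2), every client within distance $1$ of $o_i$ then has $D(p)\le1+\eta\le\rho$. So this branch never refines slot $i$ again. The tree therefore contains a valid terminal state.

**Step 2: one helper per center suffices.** In a terminal state, the sets

$$P_i=\{p\in P: D_i(p)\le\rho\}$$

cover $P$, and the algorithm knows them.

**Lemma 5.** For a valid terminal state there is a map $\pi:[k]\to[k]$ such that $P_i\subseteq B(o_i,\alpha)\cup B(o_{\pi(i)},\alpha)$ for every $i$.

*Proof.* Let $N_i=P_i\setminus B(o_i,7/5)$. If $N_i$ is empty, set $\pi(i)=i$.

Otherwise put $\bar o_i=2c_i-o_i$. Since $\rho^2\le1+3\eta$, inequality (1) gives, for every $p\in N_i$,

$$\|p-\bar o_i\|^2\le 2+6\eta-\frac{49}{25}=\frac1{25}+6\eta\le\Big(\frac15+15\eta\Big)^2 .$$

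Thus $N_i$ has diameter at most $2/5+\varepsilon$. Take any $p_0\in N_i$, and choose $\pi(i)$ with $\|p_0-o_{\pi(i)}\|\le1$. Then all of $N_i$ lies within distance $1+2/5+\varepsilon=\alpha$ of $o_{\pi(i)}$. ∎

**Step 3: solve the constraints.** For every terminal state and each of the $k^k$ maps $\pi$, look for $x_1,\dots,x_k\in F$ such that

$$P_i\subseteq B(x_i,\alpha)\cup B(x_{\pi(i)},\alpha)\qquad\text{for all }i. \tag{3}$$

This is a binary constraint problem with domain $F$, whose constraint graph has the edges $\{i,\pi(i)\}$. Since $\pi$ is a function, each component of this graph has at most one cycle. In each component, try all $|F|$ values for one variable on the cycle, and solve the remaining forest by dynamic programming. This takes polynomial time.

Every solution of (3) has cost at most $\alpha$, because the sets $P_i$ cover $P$. By Step 1 and Lemma 5, some system (3) has a solution. We output the best solution found. The total time is $(2k)^{O(kL)}\mathrm{poly}(n,d)$. ∎

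## 4. Hardness at 7/5: proof of Theorem 1(b) and (c)

We reduce from the following problem. There is a variable $u$ with a nonempty domain $\Sigma_u$ at each point of the grid $[\kappa]^2$. For each edge $uv$ in the edge set $E$ of the grid, there is a relation $R_{uv}\subseteq\Sigma_u\times\Sigma_v$. The question is whether some assignment satisfies all the relations. This problem contains Grid Tiling, so it is $\mathsf{W[1]}$-hard with parameter $\kappa$ [5, Section 14.4.1].

We use one construction with two settings of its constants.

| | $r^2$ | $s^2$ | $\Delta=(s-r)^2$ | $k$ |
|---|---|---|---|---|
| part (b) | $12$ | $12$ | $0$ | $\kappa^2+5\lvert E\rvert$ |
| part (c) | $48/5$ | $15$ | $3/5$ | $\kappa^2+6\lvert E\rvert$ |

In both settings $rs=12$, so $r^2+s^2=24+\Delta$ and $(r+s)^2=48+\Delta$. Put

$$U=25+\Delta,\qquad V=49+\Delta .$$

We show that $\mathrm{OPT}^2\le U$ if the grid instance is satisfiable, and $\mathrm{OPT}^2\ge V$ otherwise. The ratio $\sqrt{V/U}$ is $7/5$ in part (b) and $\sqrt{31}/4$ in part (c).

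### Construction

By renaming and cloning values, assume that the domains are pairwise disjoint and that each has more than $k$ elements.

Each point has a *planar part* in $\mathbb R^2$ and a *label part* in an orthogonal space. The label space has an orthonormal vector $e_a$ for each value $a$. It also has a vector $\xi$, orthogonal to all the $e_a$, with $\|\xi\|^2=16-r^2$.

For an ordered pair $(u,v)$ of adjacent variables, write $[t]=32u+t(v-u)\in\mathbb R^2$. So position $t$ for $(u,v)$ is position $32-t$ for $(v,u)$. Create the following *blocks* of points.

- **A hub** for each variable $u$. For every $a\in\Sigma_u$ it contains
$$h_a=(32u,\ re_a).$$
- **A splitter** for each ordered adjacent pair $(u,v)$. For every $a\in\Sigma_u$ it contains
$$x_a=([6],\,-re_a),\qquad x_a^-=([5],\,se_a),\qquad x_a^+=([7],\,se_a).$$
- **A relay** for each ordered adjacent pair $(u,v)$. For every $a\in\Sigma_u$ it contains
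$$y_a=([12],\,re_a),\qquad y_a^+=([13],\,-se_a).$$
- **A checker** for each edge $uv$. For every $(a,b)\in R_{uv}$ it contains
$$c_{ab}=c_{ba}=([16],\ -re_a-re_b+\xi).$$
- **A guard** for each edge, in part (c) only. It contains
$$g=([16],\,2\xi),\qquad g'=([16],\,4\xi).$$

The notation suppresses the dependence on $(u,v)$. The set $F$ consists of all these points. In part (b), $P$ consists of all points outside the checkers. In part (c), $P=F$.

The coordinates can be made rational. The numbers $r^2$, $\|\xi\|^2$ and $s/r$ are rational. By the four-square theorem, each $re_a$ and $\xi$ can therefore be realized as a rational vector in its own copy of $\mathbb R^4$.

### Distances

**Lemma 6.**

(i) Each of $h_a,x_a,y_a,g$ has squared distance at most $U$ from every point of its own block, except that
$$\|x_a-x_a^\pm\|^2=\|y_a-y_a^+\|^2=V .$$

(ii) Points in different blocks have squared distance at least $V$, except for the following pairs on a common grid edge, which have squared distance $U$:
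$$(h_a,x_a^-),\qquad (x_a^+,y_a),\qquad (y_a^+,c_{ab}),\qquad (c_{ab},g).$$

*Proof.* (i) For different labels, the squared distance is $2r^2\le U$ or $1+r^2+s^2=U$. For the exceptional pairs it is $1+(r+s)^2=V$. In part (c) we have $\|\xi\|^2=32/5$, so $\|g-g'\|^2=128/5=U$.

(ii) Every point outside the hubs has planar distance at least $5$ from both ends of its grid edge. Hence two points that do not lie on a common grid edge have squared planar distance at least $50>V$. On a common edge, the positions are integers, and we need only consider those that differ by at most $7$.

Leaving out the guards, and up to the symmetry $t\mapsto32-t$, the table lists all such pairs in different blocks.

| Positions | Squared distance |
|---|---|
| $(0,5),\ (7,12)$ | $25+\Delta=U$ for equal labels; otherwise $25+r^2+s^2=V$ |
| $(0,7),\ (5,12),\ (6,13),\ (12,19)$ | at least $49+(s-r)^2=V$ |
| $(0,6),\ (6,12)$ | at least $36+2r^2>V$ |
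| $(7,13),\ (13,19)$ | at least $36+2s^2>V$ |
| $(12,16)$ | at least $16+\Vert\xi\Vert^2+3r^2=32+2r^2>V$ |
| $(13,16)$, for $y^+_{a'}$ and $c_{ab}$ | $9+\Vert\xi\Vert^2+r^2+\Vert se_{a'}-re_a\Vert^2$, which is $U$ if $a'=a$ and $V$ otherwise |

The entries for $(13,19)$ and $(13,16)$ use the disjointness of $\Sigma_u$ and $\Sigma_v$.

It remains to check the guards in part (c), where $V=248/5$. The point $g'$ has squared distance at least $9\|\xi\|^2>V$ from every non-guard point. The squared distance from $g$ is

- $\|\xi\|^2+2r^2=U$ to each point of its checker;
- $9+4\|\xi\|^2+s^2=V$ to each point at position $13$ or $19$;
- $16+4\|\xi\|^2+r^2=256/5>V$ to each point at position $12$ or $20$. ∎

### Completeness

Take a satisfying assignment. For each variable $u$, with value $a$, open $h_a$. Also open $x_a$ and $y_a$ in the splitter and relay of every pair $(u,v)$. For each edge whose ends have values $a$ and $b$, open $c_{ab}$, and in part (c) also open $g$. This uses exactly $k$ centers.

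The clients $x_a^-$, $x_a^+$ and $y_a^+$ are served by $h_a$, $y_a$ and $c_{ab}$, respectively. In part (c), the checker points are served by $g$. Every other client is served by the center in its own block. By Lemma 6, all these squared distances are at most $U$.

### Soundness

Suppose that $|X|\le k$ and that every client is *covered*, meaning that its squared distance from $X$ is less than $V$.

*Every block other than a checker contains a center.* By Lemma 6(ii), the points $x_a$ and $g'$ cannot be covered from outside their blocks. The points $h_a$ and $y_a$ can be covered from outside only by a splitter point with the same label $a$. Each hub and each relay has more than $k$ labels, so it cannot be covered entirely from outside.

**Claim.** Suppose that the splitter and the relay of $(u,v)$ contain exactly one center each. Then there is an $a\in\Sigma_u$ such that $X$ contains $h_a$ and some point $c_{ab}$ of the checker of $uv$.

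*Proof.* The center in the splitter cannot be of the form $x_a^\pm$, since $x_a$ would then be uncovered. So it is $x_a$ for some $a$. This center covers neither $x_a^-$ nor $x_a^+$, so Lemma 6(ii) forces $h_a,y_a\in X$. Now $y_a$ is the only center in the relay, and it does not cover $y_a^+$. This forces some $c_{ab}\in X$. ∎

Consider the two splitters, the two relays and the checker of one edge. These five blocks contain at least five centers: if the first four contain only four, the Claim gives one in the checker. By the choice of $k$, they contain exactly five, and each hub contains exactly one center.

Since there are only five centers, the Claim applies to at least one end of the edge. So the checker contains a center, and hence each of the five blocks contains exactly one. The Claim now applies to both ends. It shows that the unique center $c_{ab}$ of the checker agrees with the unique centers $h_a$ and $h_b$ of the two hubs.

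Thus the labels of the hub centers satisfy every relation. ∎

## 5. All monotone norms: proof of Theorem 2(a)

We first treat $q=2$. Regard $D$ as a vector indexed by $P$.

To *round* a state, choose an arbitrary point of $F$ from each of its balls. This is possible in every valid state. By (1), the resulting solution $X$ satisfies $\delta(p,X)\le\sqrt2\,D(p)$ for all $p$.

Put $\eta=\varepsilon/6$. Since $\sqrt2(1+4\eta)\le\sqrt2+\varepsilon$, it suffices to generate a list of states that includes a valid state with

$$f(D)\le(1+4\eta)\,\mathrm{OPT}. \tag{4}$$

We then round every state on the list that can be rounded, and output the best solution.

### Initialization

Let $\mathbf 1_S$ denote the indicator vector of $P\cap S$, and let $M=\max_p f(\mathbf 1_{\{p\}})\,\delta(p,O)$. Then $M\le\mathrm{OPT}\le nM$, and $M$ is one of $|P||F|$ known values. By trying the numbers $2^jM$, we may assume that we know $T$ with

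$$\mathrm{OPT}<T\le2\,\mathrm{OPT}.$$

For $y\in F$, define

$$\lambda(y)=\min\{t>0:\ t\,f(\mathbf 1_{B(y,t)})\ge T\}.$$

The function of $t$ here is nondecreasing and right-continuous, with limits $0$ and $\infty$. So the minimum exists, and it can be computed by sorting the distances from $y$ to the clients.

The ball $B(y,2\lambda(y))$ contains an optimal center. Otherwise, every client in $B(y,\lambda(y))$ would be at distance more than $\lambda(y)$ from $O$, which would give $\mathrm{OPT}\ge T$. Also, by minimality of $\lambda(y)$,

$$f(\mathbf 1_{B(y,\lambda(y)/2)})\le\frac{4\,\mathrm{OPT}}{\lambda(y)}. \tag{5}$$

Scan the points $y\in F$ in nondecreasing order of $\lambda(y)$. Keep the ball $B(y,2\lambda(y))$ if it is disjoint from all balls kept so far. The kept balls contain distinct optimal centers, so there are at most $k$ of them. Place them in the first slots, and number the optimal centers so that this initial state is valid. Write $\lambda_i=\lambda(o_i)$.

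### Finding a client that makes progress

For the current state and a candidate $x\in F$, let

$$W(x)=\{p\in P:\ \|p-x\|\le(1-\eta)D(p)\}.$$

The next two lemmas concern a valid state obtained from the initial state by refinements.

**Lemma 7.** Every $p\in W(o_i)$ satisfies $\eta D(p)\le\min(2r_i,\,10\lambda_i)$.

*Proof.* By definition, $\eta D(p)\le D(p)-\|p-o_i\|$. The bound $2r_i$ follows from (2), and is trivial if slot $i$ is empty.

For the other bound, consider the moment when $o_i$ was scanned. Some kept ball of radius at most $2\lambda_i$ meets $B(o_i,2\lambda_i)$; it may be that ball itself. Let $j$ be its slot. Then $\|o_i-o_j\|\le6\lambda_i$. Radii never increase, so we still have $r_j\le2\lambda_i$. By (2),

$$D(p)\le\|p-o_j\|+2r_j\le\|p-o_i\|+10\lambda_i .\qquad∎$$

Call slot $i$ *finished* if $r_i\le\eta^2\lambda_i/(8k)$. This notion is used only in the analysis. Let $w$ be the oracle's answer at $D$, and define a probability measure on $P$ by

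$$\mu(p)=\frac{w_pD(p)}{f(D)}.$$

**Lemma 8.** If (4) fails, then $\mu(W(o_i))\ge\eta/(2k)$ for some unfinished slot $i$.

*Proof.* A client outside $\bigcup_iW(o_i)$ has $D(p)\le\delta(p,O)/(1-\eta)\le(1+2\eta)\,\delta(p,O)$. By the subgradient inequality, these clients contribute at most $(1+2\eta)\mathrm{OPT}$ to the sum $\sum_pw_pD(p)=f(D)$.

Now let slot $i$ be finished, and let $p\in W(o_i)$. Lemma 7 gives

$$\|p-o_i\|\le D(p)\le\frac{\eta\lambda_i}{4k}\le\frac{\lambda_i}2 .$$

Hence, by (5),

$$\sum_{p\in W(o_i)}w_pD(p)\le\frac{\eta\lambda_i}{4k}\,f(\mathbf 1_{B(o_i,\lambda_i/2)})\le\frac{\eta\,\mathrm{OPT}}k .$$

The clients considered so far contribute at most $(1+3\eta)\mathrm{OPT}$ in total. Since $f(D)>(1+4\eta)\mathrm{OPT}$, the remaining clients have measure at least $\eta/(1+4\eta)\ge\eta/2$. Each of them lies in $W(o_i)$ for some unfinished slot $i$, and there are at most $k$ such slots. ∎

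The algorithm computes a set $Q\subseteq P$ that meets every set $W(x)$, $x\in F$, of measure at least $\eta/(2k)$. By averaging over $\mu$, some client always lies in at least an $\eta/(2k)$ fraction of those sets not yet met. So the greedy algorithm gives

$$|Q|\le1+(2k/\eta)\ln n .$$

### The search

Put $L=\lceil2\eta^{-2}\ln(80k/\eta^3)\rceil$ and $K=kL$. At each state, compute $Q$, branch over all $(p,i)\in Q\times[k]$, and perform $\mathrm{Refine}(i,p,D(p))$. List all states up to depth $K$.

As long as (4) fails, Lemma 8 provides a branch in which slot $i$ is unfinished and $p\in W(o_i)$. Follow such branches. By Lemma 4, the state stays valid. By Lemmas 4 and 7, after $t\ge1$ of these refinements of slot $i$,

$$r_i\le e^{-\eta^2t/2}\cdot\frac{10\lambda_i}{\eta}.$$

So each slot is finished after at most $L$ refinements. If all slots are finished, Lemma 8 implies (4). We therefore reach a valid state satisfying (4) within $K$ steps.

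The tree has $\big(O(k^2\eta^{-1}\ln n)\big)^K$ nodes. Since $(\ln n)^K\le K!\,n$, this is at most $\exp(O(K\log K))\cdot n$, which gives the stated running time.

### The case $1\le q<2$

By Schoenberg's theorem [14], the metric $\|x-y\|_q^{q/2}$ embeds isometrically in Hilbert space. On $P\cup F$, such an embedding can be computed by factoring the Gram matrix. Put $\beta=2/q$. The original distances are the $\beta$-th powers of the new Euclidean distances.

On the nonnegative orthant, $f$ is a maximum of nonnegative linear forms $w$. Hence

$$\tilde f(y):=f\big((|y_p|^\beta)_{p\in P}\big)^{1/\beta}=\max_w\Big(\sum_pw_p|y_p|^\beta\Big)^{1/\beta}$$

is a monotone norm. One call to the oracle for $f$ finds a maximal term, and the gradient of that term answers the oracle query for $\tilde f$.

A $(\sqrt2+\varepsilon')$-approximation for $\tilde f$ is a $(\sqrt2+\varepsilon')^\beta=(2^{1/q}+O(\varepsilon'))$-approximation for the original instance. Finally, the statement about Robust $(k,z)$-Clustering follows by taking $z$-th powers and rescaling $\varepsilon$. ∎

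## 6. Hardness of robust clustering: proof of Theorem 2(b)

A binary constraint problem is *$t$-list satisfiable* if each variable can be given a list of at most $t$ values so that every constraint is satisfied by some pair from the two lists. We use the following theorem of Guruswami, Ren and Sandeep [11].

> **Theorem (Baby PIH).** For every constant $t\ge1$, it is $\mathsf{W[1]}$-hard, parameterized by the number of variables, to distinguish satisfiable binary constraint problems from those that are not $t$-list satisfiable.

Fix a large integer $t$ and take such an instance. We may assume that each relation is nonempty and involves two distinct variables. We may also assume that each pair of variables has at most one constraint, since intersecting parallel constraints preserves both cases.

Number the constraints $1,\dots,k$. Then $k$ is at most quadratic in the number of variables. Let $R_j$ be the set of assignments to the two variables of constraint $j$ that satisfy it.

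**Points.** Let $N$ be the least power of two with $N\ge\max_j|R_j|$. For each $j$, assign distinct rows $u_{j,\tau}\in\{\pm1\}^N$ of a Hadamard matrix to the elements $\tau\in R_j$. Put $A=2N^{1/q}$. Distinct rows agree in exactly half their coordinates, so

$$\|2u_{j,\tau}\|_q=A,\qquad \|u_{j,\tau}\pm u_{j,\tau'}\|_q=2^{-1/q}A\quad(\tau\ne\tau').$$

Let $P=F$ consist of the points

$$p(j,\tau,\pm)=(2tNj,\ \pm u_{j,\tau})\in\mathbb R^{1+N},\qquad j\in[k],\ \tau\in R_j .$$

Points with different indices $j$ are at distance at least $2tN\ge tA$.

**Groups.** All weights are $1$, and every singleton is a group. In addition, a set

$$\{p(j_1,\tau_1,s_1),\dots,p(j_t,\tau_t,s_t)\},$$

with arbitrary signs $s_1,\dots,s_t$, is a group whenever

- $j_1,\dots,j_t$ are distinct constraints with a common variable $v$, and
- the values $\tau_1(v),\dots,\tau_t(v)$ are pairwise distinct.

There are at most $n+n^t$ groups, so the reduction runs in polynomial time.

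**Completeness.** Let $\sigma$ be a satisfying assignment, with restriction $\sigma_j\in R_j$ to constraint $j$. Open $p(j,\sigma_j,+)$ for every $j$.

In a group of size $t$ with common variable $v$, at most one $\tau_i$ has $\tau_i(v)=\sigma(v)$. So at least $t-1$ of its points are at distance $2^{-1/q}A$ from a center. Every point is within distance $A$ of a center. Hence

$$\mathrm{OPT}\le\big(1+(t-1)2^{-z/q}\big)A^z .$$

**Soundness.** Suppose that the instance is not $t$-list satisfiable, and let $X$ be any solution. If some index $j$ has no center, a singleton group costs at least $(tA)^z\ge tA^z$.

Otherwise, $X$ contains exactly one point $p(j,\tau_j,s_j)$ for each $j$. Give each variable $v$ the list

$$\{\tau_j(v):\ \text{constraint } j\text{ involves }v\}.$$

These lists satisfy every constraint, so some list has more than $t$ elements. Choose $t$ constraints that give this variable distinct values. The corresponding antipodal points $p(j,\tau_j,-s_j)$ form a group, and each is at distance exactly $A$ from $X$. So the cost is again at least $tA^z$.

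The ratio between the two cases is at least

$$\frac{t}{1+(t-1)2^{-z/q}},$$

which tends to $2^{z/q}$ as $t\to\infty$. ∎

## 7. What remains open

For $k$-Center with $F=P$, we locate the threshold only within the interval $[\sqrt{31}/4,\,7/5]$. We do not determine the threshold of robust clustering for $2<q<\infty$, or that of $k$-Supplier for finite $q\ne2$.
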